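\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lm}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\der}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title[Steklov isospectral convex polygons]{Finiteness of Steklov isospectral sets of convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Steklov spectrum, Dirichlet-to-Neumann map, polygons, inverse problems, stability}
\subjclass[2020]{35R30, 58J53, 35P20}

\begin{abstract}
We prove that, up to congruence, only finitely many convex polygons can share a Steklov spectrum, and that Steklov isospectral triangles are congruent. No genericity assumption is made.
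\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to show that the eigenvalues of the Dirichlet-to-Neumann map determine a convex polygon up to finitely many possibilities. Given a convex polygon $\PP\subset\RR^2$, consider the Steklov problem
\[
\left\{\begin{array}{rcll}
\Delta u&=&0&\mbox{ in }\PP,\\
\der_n u&=&\sigma u&\mbox{ on }\der\PP.
\end{array}\right.
\]
Its eigenvalues $0=\sigma_0<\sigma_1\leq\sigma_2\leq\dots$ form the spectrum of the map $\Lambda:u|_{\der\PP}\mapsto\der_nu$. The inverse problem is to recover $\PP$ from these numbers; see \cite{GP} for background.

Levitin, Parnovski, Polterovich and Sher \cite{LPPS} showed that the $\sigma_k$ are asymptotic to the zeros of an explicit trigonometric polynomial. With Krymski \cite{KLPPS} they proved that this polynomial is a spectral invariant. From this invariant, Dryden, Gordon, Moreno, Rowlett and Villegas-Blas deduced that \emph{almost every} convex $n$-gon is isospectral to finitely many convex $n$-gons \cite{D1}, and that \emph{almost every} triangle is determined among triangles \cite{D2}. They also showed that the spectrum distinguishes triangles and quadrilaterals from smooth simply connected domains \cite{D2}. To our knowledge these are the best results so far, and the three questions have remained open in general. The polynomial alone cannot settle them. For instance, it is the same for all parallelograms with a given perimeter and an angle $\pi/3$.

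We answer the three questions. Every isospectral set of convex polygons is finite, even if the number of sides is not prescribed. Every triangle is determined among triangles, as is known for the Dirichlet Laplacian by Durso's theorem (see \cite{GM}). No convex polygon is isospectral to a smooth simply connected domain. We also obtain local stability estimates from finitely many eigenvalues.

The idea of moving the vertices, used in Section \ref{smove}, comes from the work of Beretta and Francini \cite{BF} on polygonal conductivity inclusions. They first fix the combinatorics of the polygon by a rough estimate. They then join two candidates by moving the vertices with constant velocities, and use singular solutions to show that the data cannot be stationary along this path. In our problem only traces of functions of $\Lambda$ are known, so singular solutions cannot be used as test functions. The new point is that they appear on their own, with poles at the vertices, in the expansion of such a trace. Convexity gives their contributions a sign, and this rules out cancellations.

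Section 2 contains the assumptions and the statements, Section 3 the proofs and two corollaries, and Section 4 some remarks on what is left open.

\section{Assumptions and main result}
Polygons are open, bounded and convex. The vertices $P_1,\dots,P_n$ are listed counterclockwise, and their angles $\alpha_j$ lie in $(0,\pi)$. The side $P_jP_{j+1}$ has length $\ell_j$, and $L$ is the perimeter. We set
\[\nu_j=\pi/\alpha_j>1,\qquad \PP'=\overline\PP\setminus\{P_1,\dots,P_n\},\qquad\NN=\{0,1,2,\dots\}.\]
A vertex is called \emph{odd} if $\nu_j$ is an odd integer. \emph{Isospectral} always refers to the Steklov spectrum with multiplicities.

For a set $S$ of sides, let $\ell(S)$ be its total length. Let $p_S$ be the product of the numbers $\cos(\pi\nu_j/2)$ over the vertices where a side in $S$ meets a side not in $S$. We use the following theorem of \cite{KLPPS}: \emph{isospectral convex polygons have the same characteristic polynomial}
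\begin{equation}\label{char}
F_\PP(\sigma)=\frac12\sum_Sp_S\,e^{i\sigma(L-2\ell(S))}-\prod_{j=1}^n\sin\frac{\pi\nu_j}2 .
\end{equation}

\begin{teo}\label{main}
Let $\PP$ be a convex polygon. Up to congruence, there are only finitely many convex polygons, with any number of sides, isospectral to $\PP$.
\end{teo}

\begin{teo}\label{tri}
Isospectral triangles are congruent.
\end{teo}

Both theorems rest on new spectral invariants. The first is the additive semigroup
\[\MM=\MM(\PP)=\NN+2\nu_1\NN+\dots+2\nu_n\NN,\]
which has finitely many elements in each bounded interval. A nonzero element is \emph{indecomposable} if it is not the sum of two nonzero elements of $\MM$. The indecomposable elements generate $\MM$. Apart from $1$, they are non-integers of the form $2\nu_j$.

Next, let $W_j=\{|\theta|<\alpha_j/2\}\supset\PP$ be the infinite sector at $P_j$, in polar coordinates $(r,\theta)$. Let $\Psi_j$ be the harmonic function in $\PP$ that vanishes on $\der\PP\setminus\{P_j\}$ and satisfies $\Psi_j-r^{-\nu_j}\cos\nu_j\theta\in H^1(\PP)$. Near $P_j$,
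\[\Psi_j=(r^{-\nu_j}-\gamma_jr^{\nu_j})\cos\nu_j\theta+O(r^{2\nu_j})\]
for some number $\gamma_j$. We put $\mathcal G_\nu(\PP)=\sum_{j:\,\nu_j=\nu}\gamma_j$.

\begin{teo}\label{inv}
The Steklov spectrum of a convex polygon determines $L$, the semigroup $\MM$, and the number $\mathcal G_\nu$ for each indecomposable $2\nu\in\MM\setminus\{1\}$.
\end{teo}

\section{Proof of the main result}
We first prove Theorem \ref{inv} by studying the Robin condition $u+\ep\der_nu=0$ as $\ep\to0^+$ (Sections \ref{ssector}--\ref{strace}). It leaves finitely many choices for the angles (Section \ref{srough}). With the angles fixed, we move the vertices and differentiate $F_\PP$ (Section \ref{smove}). At most one direction escapes this derivative, and the singular solutions $\Psi_j$ control it (Section \ref{sodd}).

We say that a family $u_\ep$ has an \emph{$\MM$-expansion} if, for every $N$, it equals a finite sum of terms $\ep^\beta(\log\ep)^lu_{\beta,l}$ with $\beta\in\MM$, $\beta\le N$, up to $O(\ep^N)$. We require $l=0$ when $\beta=0$. The coefficients are unique.

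\subsection{Robin solutions in a sector}\label{ssector}
Let $0<\omega<\pi/2$, $\nu=\pi/(2\omega)$ and $W=\{\zeta\in\mathbb C:|\arg\zeta|<\omega\}$. For $k\in\mathbb Z$ the function $v_k=\Re(i^{k-1}\zeta^{k\nu})$ vanishes on the sides of $W$. Note that $v_1=r^\nu\cos\nu\theta$, $v_0=0$ and $v_{-1}=-r^{-\nu}\cos\nu\theta$. The next construction adapts Peters' solution of the sloping beach problem \cite{P}.

\begin{lm}\label{sector}
For $k\geq1$ and $\ep>0$ there is a harmonic function $U_k^\ep$ in $W$, smooth on $\overline W\setminus\{0\}$ and of class $H^1$ near $0$, with $U_k^\ep+\ep\der_nU_k^\ep=0$ on the sides. In $C^\infty(\overline W\setminus\{0\})$ it has an $(\NN+2\nu\NN)$-expansion, and $U_k^\ep=v_k+O(\ep)$. If $2\nu\notin\NN$, the only term with exponent $2\nu$ is
\[-t_k(\nu)\,\ep^{2\nu}v_{k-2},\qquad t_k(\nu)=\frac{\Gamma(1+k\nu)}{2\cos(\pi\nu)\,\Gamma(1+(k-2)\nu)},\]
and $t_1(\nu)\neq0$.
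\end{lm}

\begin{proof}
For $|\arg p|<\pi/2+\omega$ set $m=e^\phi$, where
\begin{equation}\label{phi}
\phi(p)=\frac1{2\pi i}\int_{\Re z=1/2}\frac{\pi\,p^z}{2z\cos(\pi z/2)\sin(\omega z)}\,dz .
\end{equation}
For $0<\Re z<1$ we have $\int_0^\infty q^{-z-1}\arctan q\,dq=\pi/(2z\cos(\pi z/2))$. Mellin inversion then gives $\phi(qe^{i\omega})-\phi(qe^{-i\omega})=2i\arctan q$, that is,
\begin{equation}\label{fe}
(1-iq)\,m(qe^{i\omega})=(1+iq)\,m(qe^{-i\omega}).
\end{equation}
Also $m(\bar p)=\overline{m(p)}$. Moving the contour to $\Re z=-1/2$, across the double pole at $0$, we find
\begin{equation}\label{infty}
m(p)=p^\nu\big(1+O(|p|^{-1/2})\big)\quad\mbox{as }p\to\infty.
\end{equation}
Moving it to the right, we meet poles at the odd integers and at the multiples of $2\nu$. Hence $m$ has an $(\NN+2\nu\NN)$-expansion in $p$ as $p\to0$, and $m=1+O(p)$. If $2\nu\notin\NN$, the pole at $2\nu$ is simple, and the only term of $m$ with this exponent is $p^{2\nu}/(2\cos\pi\nu)$.

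The factor $1-iq$ does not vanish for $-\pi/2<\arg q<3\pi/2$. So finitely many applications of \eqref{fe}, together with conjugation, continue $m$ holomorphically to $|\arg p|<3\pi/2+\omega$. They also extend both asymptotic formulas to closed subsectors.

Let $\mathcal H$ be the Hankel contour made of the unit circle and the rays $\arg p=\pm\pi$, $|p|\geq1$. Define
\[Z_k(\zeta)=\frac{\Gamma(1+k\nu)}{2\pi i}\int_{\mathcal H}e^{p\zeta}p^{-k\nu-1}m(\ep p)\,dp,\qquad U_k^\ep=\Re(i^{k-1}Z_k).\]
The integral converges for $\Re\zeta>0$. By \eqref{infty}, $Z_k'=O(|\zeta|^{-1/2})$ near $0$ in $\overline W$, which gives the $H^1$ regularity.

On the side $\zeta=re^{i\omega}$ the outer normal is $ie^{i\omega}$. Substituting $p=qe^{-i\omega}$ and rotating the contour back, we get
\[Z_k+\ep\der_nZ_k=i^k\,\frac{\Gamma(1+k\nu)}{2\pi i}\int_{\mathcal H}e^{qr}q^{-k\nu-1}(1+i\ep q)\,m(\ep qe^{-i\omega})\,dq .\]
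By \eqref{fe}, the integrand is real for $q>0$. The right hand side is therefore $i^k$ times a real number, and the Robin condition follows. The other side is obtained by conjugation.

Finally, insert the expansion of $m$ and use Hankel's formula
\[\frac1{2\pi i}\int_{\mathcal H}e^{p\zeta}p^{-s-1}\,dp=\frac{\zeta^s}{\Gamma(1+s)}.\]
The remainders are bounded by $C|\ep p|^N$ on all of $\mathcal H$ for $N>\nu$, and $e^{p\zeta}$ decays exponentially. This gives the stated expansion, with all derivatives.
\end{proof}

\subsection{The Robin problem in the polygon}
Denote by $v_{jk}$ and $U_{jk}^\ep$ the above functions in $W_j$. Fix radial cutoff functions $\chi_j$, equal to $1$ near $P_j$, with disjoint supports that meet only the sides adjacent to $P_j$. For $F=(f,g)$ and $0\leq\ep\leq1$, let $S_\ep F\in H^1(\PP)$ solve
\[-\Delta u=f\ \mbox{ in }\PP,\qquad u+\ep\der_nu=g\ \mbox{ on }\der\PP.\]

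Let $\rho$ be the distance to the set of vertices. Let $\mathcal F_M$ be the Fr\'echet space of data, smooth away from the vertices, with $|\der^af|\leq C_a\rho^{M-2-|a|}$ and $|\der^ag|\leq C_a\rho^{M-|a|}$ for all $a$. We recall Kondrat'ev's decomposition \cite{G,NP}. If $M>0$ is not a multiple of any $\nu_j$ and $F\in\mathcal F_M$, then
\begin{equation}\label{kond}
S_0F=\sum_j\sum_{0<k\nu_j<M}c_{jk}(F)\,\chi_jv_{jk}+w,\qquad|\der^aw|\leq C_a\rho^{M-|a|},
\end{equation}
where $c_{jk}$ and $w$ are continuous linear functions of $F$. The next lemma follows the method of compound asymptotic expansions \cite{CD,MNP}.

\begin{lm}\label{robin}
Let $F_\ep$ be smooth data, supported in a fixed compact subset of $\PP'$ and depending smoothly on $\ep\in[0,1]$. Then $S_\ep F_\ep$ has an $\MM$-expansion in $C^\infty(\PP')$, uniformly for bounded families of such data. If $2\nu\neq1$ is indecomposable, the only term with exponent $2\nu$ is
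\[\ep^{2\nu}\,t_1(\nu)\sum_{j:\,\nu_j=\nu}c_{j1}(F_0)\Psi_j .\]
\end{lm}

\begin{proof}
With the notation of \eqref{kond}, define
\[E_\ep F=\sum c_{jk}(F)\chi_jU^\ep_{jk}+w,\qquad
K_\ep F=\Big(\sum c_{jk}(F)[\Delta,\chi_j](U_{jk}^\ep-v_{jk}),\ -\ep\der_nw\Big).\]
Since $\der_n\chi_j=0$, the function $E_\ep F$ solves the Robin problem with data $F-K_\ep F$. Thus $S_\ep=E_\ep+S_\ep K_\ep$.

By Lemma \ref{sector}, the operators $E_\ep:\mathcal F_M\to C^\infty(\PP')$ and $K_\ep:\mathcal F_M\to\mathcal F_{M-1}$ have $\MM$-expansions, with $E_\ep=S_0+O(\ep)$ and $K_\ep=O(\ep)$. Given $N$, choose $M>N+2$ such that no $M-i$ with $i\in\NN$ is a multiple of some $\nu_j$. Iterating, with the weight $M-i$ at step $i$, we obtain
\begin{equation}\label{neu}
S_\ep F_\ep=\sum_{i<N}E_\ep K_\ep^iF_\ep+S_\ep K_\ep^NF_\ep .
\end{equation}
The sum has an $\MM$-expansion.

The maximum principle, with a quadratic barrier, gives
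\[\|S_\ep F\|_\infty\leq C(\|f\|_\infty+\|g\|_\infty)\]
uniformly in $\ep$. So the last term in \eqref{neu} is $O(\ep^N)$ in $L^\infty$. Local estimates for the Neumann condition $\der_nu=(g-u)/\ep$ bound each of its derivatives on compact subsets of $\PP'$, at the cost of a power of $\ep$ that does not depend on $N$. As $N$ is arbitrary, the expansion follows.

Now let $2\nu\ne1$ be indecomposable. A product of terms has exponent $2\nu$ only if one factor has this exponent and all the others have exponent $0$. The data $F_\ep$ contribute only integer exponents, and $U_{jk}^\ep$ contributes the exponent $2\nu$ only if $\nu_j=\nu$. Hence only $i=0$ and $i=1$ matter in \eqref{neu}, and the coefficient is
\[-\sum_{j:\,\nu_j=\nu}\sum_kt_k(\nu)\,c_{jk}(F_0)\Big\{\chi_jv_{j,k-2}+S_0\big([\Delta,\chi_j]v_{j,k-2},0\big)\Big\}.\]
The function in braces is harmonic and vanishes on the sides. For $k\geq2$ it belongs to $H^1_0(\PP)$, so it is zero. For $k=1$ it equals $-\Psi_j$.
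\end{proof}

\subsection{Singular solutions and the expansion of a trace}\label{strace}
The next lemma provides the sign that prevents cancellations.

\begin{lm}\label{sign}
We have $\gamma_j>0$. Moreover, $\gamma_j\geq c\,\ell^{-2\nu_j}$ if $\ell$ is the length of a side with endpoint $P_j$. Here $c>0$ depends only on the angles at the two ends of that side.
\end{lm}

\begin{proof}
Put $z=r^{-\nu_j}\cos\nu_j\theta$ and $\Sigma=\der\PP\cap W_j$. Green's formula gives
\[\pi\gamma_j=-\int_\Sigma z\,\der_n\Psi_j=\int_\PP|\nabla(z-\Psi_j)|^2+\int_{W_j\setminus\PP}|\nabla z|^2\geq\nu_j^2\int_{W_j\setminus\PP}r^{-2\nu_j-2}.\]
The set $W_j\setminus\PP$ contains the part of $W_j$ that lies beyond the line through the next side. This part is the dilation by $\ell$ of a nonempty open set determined by the two angles.
\end{proof}

Set
\[h_0(x)=\prod_{l=1}^4\frac1{x+l}=\sum_{l=1}^4\frac{q_l}{x+l},\qquad h(x)=xh_0(x),\qquad T(\ep)=\sum_kh(\ep\sigma_k).\]
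Comparison with a disk by a bi-Lipschitz map gives $\sigma_k\geq ck$, so the series converges. Up to sign, $\sum q_ly(l)$ is the third divided difference of $y$. Therefore $\sum q_l=0$, and $\sum q_ll^{-\beta}\neq0$ for $\beta>0$.

\begin{prop}\label{trace}
The function $T(\ep)-\frac L{\pi\ep}\int_0^\infty h$ has an $\MM$-expansion. If $2\nu\neq1$ is indecomposable, the only term with exponent $2\nu$ is
\[\ep^{2\nu}\,2\nu\,t_1(\nu)\Big(\sum_lq_ll^{-2\nu}\Big)\,\mathcal G_\nu ,\]
and it is not zero.
\end{prop}

\begin{proof}
\emph{Step 1: moving the trace away from the vertices.} The vector field $V=\sum_j\chi_j(x)(x-P_j)$ is tangent to the sides. Let $\tau$ be the unit tangent, and put
\[A=(\operatorname{div}V)I-DV-DV^T\ \mbox{ in }\PP,\qquad b=1-\der_\tau(V\cdot\tau)\ \mbox{ on }\der\PP.\]
Both vanish near the vertices, $A$ is trace free, and $\int_{\der\PP}b=L$. Harmonic functions satisfy Rellich's identity
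\begin{equation}\label{rel}
A\nabla u\cdot\nabla u=\operatorname{div}\big(V|\nabla u|^2-2(V\cdot\nabla u)\nabla u\big).
\end{equation}
Let $u_k$ be the Steklov eigenfunctions, orthonormal in $L^2(\der\PP)$. They belong to $H^2(\PP)$ by convexity \cite{G}. Integrating \eqref{rel}, and then integrating by parts on each side, we get
\[\sigma_k=\int_\PP A\nabla u_k\cdot\nabla u_k+\sigma_k\int_{\der\PP}b\,u_k^2.\]
We multiply by $\ep h_0(\ep\sigma_k)$ and sum over $k$:
\begin{equation}\label{T1}
T(\ep)=\int_\PP\sum_k\ep h_0(\ep\sigma_k)A\nabla u_k\cdot\nabla u_k+\int_{\der\PP}b\sum_kh(\ep\sigma_k)u_k^2.
\end{equation}
Since $\|u_k\|^2_{H^1}\leq C(1+\sigma_k)$, both series converge in $L^1$. By the trace theorem, the last integral is the limit of the same integrals over segments inside $\PP$ parallel to the sides.

\emph{Step 2: Green functions.} Let $G_\ep$ be the Green function of the Robin problem in $\PP$, so that $G_0$ is the Dirichlet one. For $x,y\in\PP$,
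\[R_\ep(x,y):=G_\ep(x,y)-G_0(x,y)=\sum_k\frac{u_k(x)u_k(y)}{\sigma_k+1/\ep}.\]
By partial fractions, the two series in \eqref{T1} come from the kernels
\[\sum_lq_lR_{\ep/l}\qquad\mbox{and}\qquad-\sum_lq_l\,\frac l\ep\,R_{\ep/l}.\]
For the half-plane $\Pi=\{x_2>0\}$, with $w=x_2+y_2-i(x_1-y_1)$, the corresponding kernel is
\begin{equation}\label{half}
R^\Pi_\ep(x,y)=\frac1\pi\Re\int_0^\infty\frac{e^{-\xi w}}{\xi+1/\ep}\,d\xi=\frac\ep\pi\Re\int_0^\infty\frac{e^{-s}}{w+\ep s}\,ds .
\end{equation}

Cover the supports of $A$ and $b$ by finitely many disks $B$ such that each $2B$ meets at most one side. Let $\Pi\supset\PP$ be the half-plane of that side, or of any side if $2B$ meets none. On $(B\cap\PP)^2$ put $H_\ep=G_\ep-G^\Pi_\ep$. Choose $\eta\in C_c^\infty(2B)$ with $\eta=1$ near $\overline B$. On $B\cap\PP$ we then have
\[H_\ep(\cdot,y)=S_\ep F_{y,\ep},\qquad F_{y,\ep}=\big([\Delta,\eta]G_\ep^\Pi(\cdot,y),\ -\ep\,G^\Pi_\ep(\cdot,y)\,\der_n\eta\big).\]
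By \eqref{half}, these data are smooth in $(y,\ep)\in\overline{B\cap\PP}\times[0,1]$. Lemma \ref{robin}, applied to them and to their derivatives in $y$, gives an $\MM$-expansion of $H_\ep$ with all derivatives, up to the boundary.

The number $c_{j1}(F_{y,0})$ is the coefficient of $v_{j1}$ in $G_0(\cdot,y)$. By Green's formula it equals $\Psi_j(y)/\pi$. Hence the coefficient of $\ep^{2\nu}$ in $H_\ep$ is
\begin{equation}\label{coef}
\frac{t_1(\nu)}\pi\sum_{j:\,\nu_j=\nu}\Psi_j(x)\Psi_j(y).
\end{equation}

\emph{Step 3: the expansion.} Insert $R_\ep=R_\ep^\Pi+H_\ep-H_0$ in \eqref{T1}, using a partition of unity $\psi_B$.

On the diagonal, $\nabla_x\nabla_yR_\ep^\Pi$ is a multiple of the identity. Since $A$ is trace free, $R_\ep^\Pi$ does not contribute to the first integral. Its contribution to the second is $\frac L\pi\int_0^\infty h(\ep\xi)\,d\xi$.

The term $H_0$ drops out of the first integral because $\sum q_l=0$. On the boundary, $H_0=0$ and $-H_\ep/\ep=\der_{n_x}H_\ep$. We conclude that
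\[T(\ep)=\frac L{\pi\ep}\int_0^\infty h+\sum_lq_lJ(\ep/l),\]
where
\[J(\ep)=\sum_B\Big(\int_\PP\psi_B\,A:\nabla_x\nabla_yH_\ep\big|_{y=x}+\int_{\der\PP}\psi_B\,b\,\der_{n_x}H_\ep\big|_{y=x}\Big).\]
By Step 2, $J$ has an $\MM$-expansion.

It remains to insert \eqref{coef} in $J$. The boundary integral vanishes, since $\Psi_j=0$ on the sides. For the other integral, apply \eqref{rel} to $\Psi_j$ outside small arcs around the vertices. The sides contribute nothing, and each arc contributes
\[\int\big(r^2(\der_r\Psi_j)^2-(\der_\theta\Psi_j)^2\big)\,d\theta.\]
The angular modes are orthogonal, and a pure power $v_{ik}$ gives zero. Only the first mode at $P_j$ is left, so
\[\int_\PP A\nabla\Psi_j\cdot\nabla\Psi_j=\frac{\alpha_j\nu^2}2\Big((r^{-\nu}+\gamma_jr^\nu)^2-(r^{-\nu}-\gamma_jr^\nu)^2\Big)=2\pi\nu\gamma_j .\]
This proves the formula. The term is not zero by Lemmas \ref{sector} and \ref{sign}.
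\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
The spectrum determines $T$, hence $L$ and all terms of the expansion. Consider the semigroup generated by $0$, $1$ and the nonnegative exponents that actually occur. By Proposition \ref{trace}, it is contained in $\MM$ and contains every indecomposable element of $\MM$. So it equals $\MM$. The numbers $\mathcal G_\nu$ are then read from the coefficients.
\end{proof}

\subsection{A rough estimate on the angles}\label{srough}
\begin{prop}\label{angles}
The convex polygons isospectral to $\PP$ have areas bounded below by a positive constant, and only finitely many angle sequences $(\alpha_1,\dots,\alpha_n)$.
\end{prop}

\begin{proof}
Let $\mathcal Q$ be such a polygon. Its diameter $d$ satisfies $L/\pi\leq d\leq L/2$. Take the coordinate along a diameter, minus its boundary mean, as a test function. Its squared norm in $L^2(\der\mathcal Q)$ is at least $d^3/6$, so $\sigma_1\leq6|\mathcal Q|/d^3$. This bounds the area from below.

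Every angle $\alpha$ of $\mathcal Q$ satisfies $|\mathcal Q|\leq\alpha d^2/2$, so $\alpha\geq\sigma_1L/(3\pi)$. (Bounds of this type appear in \cite{D1}.) By Theorem \ref{inv}, $2\pi/\alpha$ lies in the finite set
\[\MM(\PP)\cap\big(2,\,6\pi^2/(\sigma_1L)\big].\]
In particular the exterior angles are bounded below by a positive constant. Their sum is $2\pi$, so $n$ is bounded.
\end{proof}

\subsection{Moving the vertices}\label{smove}
Fix an angle sequence. A triangle is determined by its angles and perimeter, so we may assume $n\geq4$. An odd vertex has exterior angle at least $2\pi/3$, hence there are at most two odd vertices. The other vertices divide the boundary into \emph{arcs}. Note that $p_S\neq0$ exactly when $S$ is a union of arcs.

\begin{prop}\label{arcs}
The polygons with the given angles that are isospectral to $\PP$ have only finitely many sequences of arc lengths.
\end{prop}

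\begin{proof}
By \eqref{char}, these polygons share the signed measure $\sum p_S\delta_{\ell(S)}$, where $S$ runs over the unions of arcs. For each polygon, record which pairs of sets $S$ have equal length, and which sets $S$ have their length at each atom of this measure. There are finitely many possible records. It suffices to show that two polygons $\PP^0,\PP^1$ with the same record have the same arc lengths.

Put $v=\ell^1-\ell^0$, and let $\PP^t$ be the polygon with the given angles and side lengths $\ell^0+tv$, $0\le t\le1$. Its vertices move with constant velocities. The recorded equalities are affine in the side lengths, so they hold for every $t$. Hence the measure does not depend on $t$. Differentiating its Laplace transform in $t$ gives
\[\sum_Sp_S\,v(S)\,e^{z\ell^0(S)+tz\,v(S)}=0\qquad\mbox{for all }z\in\RR,\ t\in[0,1].\]

Suppose that some arc changes length. The perimeter is fixed, so the union $S_*$ of the arcs that get longer is nonempty, and $p_{S_*}v(S_*)\neq0$. Any other union of arcs $S$ with $v(S)=v(S_*)$ strictly contains $S_*$, so $\ell^0(S)>\ell^0(S_*)$. The exponential attached to $S_*$ therefore occurs only once in the sum. This contradicts the linear independence of exponentials.
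\end{proof}

We shall also use analytic dependence on the vertices. Put $P_1$ at the origin and $P_2$ on the positive horizontal axis. Then the convex $n$-gons form an open set $\mathcal C_n\subset\RR^{2n-3}$.

Locally in $p\in\mathcal C_n$, pull back to a fixed polygon by the map that is affine on each triangle $P_1P_jP_{j+1}$. The forms $\int|\nabla u|^2$ and $\int_{\der\PP}u^2$ become analytic in $p$. Since $\sigma_k\geq ck$, the trace operator $H^1(\PP)\to L^2(\der\PP)$ is in the Schatten class of order $4$. Hence $(\Lambda+1)^{-1}$ is unitarily equivalent to an analytic family $B_p$ of selfadjoint Hilbert--Schmidt operators on a fixed space. The functions
\[\tau_k(p)=\operatorname{tr}B_p^k,\qquad k\geq2,\]
are therefore analytic on $\mathcal C_n$. Together they determine the spectrum.

\subsection{Odd vertices and end of the proof}\label{sodd}
By Propositions \ref{angles} and \ref{arcs}, we may fix the angles and the arc lengths. Let $e_j$ be the unit direction of the $j$-th side.

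A change of the side lengths that preserves the arc lengths transfers an amount $x_j$ from side $j-1$ to side $j$ at each odd vertex $P_j$. The polygon closes up if and only if
\[\sum x_j(e_j-e_{j-1})=0.\]
The vector $e_j-e_{j-1}$ is nonzero and directed along the bisector at $P_j$. So the polygon is unique, unless there are exactly two odd vertices and their bisectors are parallel.

In this remaining case the candidates form a family $\PP^t$, with side lengths affine in $t$, and $t$ ranges over a bounded open interval $I$. At each end of $I$, a side adjacent to an odd vertex shrinks to zero.

Let $\alpha,\alpha'\leq\pi/3$ be the odd angles. The inner bisector turns by $\pi$ from one odd vertex to the other. Hence, along each of the two boundary paths between them, the exterior angles of the intermediate vertices add up to $(\alpha+\alpha')/2\in(0,\pi/3]$. In particular the odd vertices are not adjacent, and all other angles are at least $2\pi/3$.

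We claim that $\PP^t$ is not isospectral to $\PP$ when $t$ is near an end of $I$. The shrinking side, of length $\ell$, joins an odd vertex to a vertex $P_i$ with $\alpha_i\geq2\pi/3$.
\begin{itemize}
\item If $\alpha_i=2\pi/3$, the angles at the ends of this side add up to at most $\pi$. Then $|\P^t|\le \ell L\to0$, where $\P^t=\PP^t$, and the claim follows from Proposition \ref{angles}.
\item If $\alpha_i>2\pi/3$, then $2\nu_i\in(2,3)$ is indecomposable. Lemma \ref{sign} gives $\mathcal G_{\nu_i}(\PP^t)\geq c\,\ell^{-2\nu_i}\to\infty$, and the claim follows from Theorem \ref{inv}.
\end{itemize}

If infinitely many $\PP^t$ were isospectral to $\PP$, their parameters would thus accumulate inside $I$. By analyticity, each $\tau_k(\PP^t)$ would equal $\tau_k(\PP)$ on all of $I$. This contradicts the claim, and Theorem \ref{main} is proved. \qed

\subsection{Triangles}
We prove Theorem \ref{tri}. Let $\ell$ now denote the length of a side. Besides $L$, the positive frequencies of \eqref{char} are the numbers $L-2\ell$ for those sides whose endpoints are both not odd. No cancellation occurs, because equal sides have equal coefficients. There are two or three such frequencies if no vertex is odd, one if exactly one vertex is odd, and none otherwise. So the spectrum tells these three cases apart.

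If $\MM\neq\NN$, its least non-integer element is indecomposable, so it gives an angle that is not odd. If $\MM=\NN$, the angles are $2\pi/k_1,2\pi/k_2,2\pi/k_3$ with integers $k_i$ such that $\sum1/k_i=1/2$. The solutions are
\begin{gather*}
(3,7,42),\ (3,9,18),\ (3,10,15),\ (4,6,12),\ (5,5,10)\quad\mbox{with one odd vertex},\\
(3,8,24),\ (3,12,12),\ (4,5,20),\ (4,8,8)\quad\mbox{with none},
\end{gather*}
and $(6,6,6)$.

\emph{No odd vertex.} The set of side lengths and their sum are known. They determine the triangle.

\emph{One odd vertex.} The opposite side $\ell$ is known. The angles $\alpha_2,\alpha_3$ at its ends satisfy
\[\tan(\alpha_2/2)\tan(\alpha_3/2)=1-2\ell/L.\]
If $\MM\neq\NN$, one of these angles is known, and hence so is the other. If $\MM=\NN$, the product of tangents takes five distinct values on the five triples above, approximately $0.83$, $0.63$, $0.37$, $0.27$ and $0.53$.

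\emph{At least two odd vertices.} If $\MM=\NN$, the triangle is equilateral. Otherwise its angles are $\pi a,\pi b,\pi c$ with $b,c\leq1/3$, and Theorem \ref{inv} determines $\nu=1/a$ and the coefficient $\gamma$ at the first vertex. We compute $\gamma$ from the Schwarz--Christoffel map
\[\zeta(z)=C\int_0^zs^{a-1}(1-s)^{b-1}(1+s)^{c-1}\,ds,\qquad \operatorname{Im}z>0.\]
We have $\zeta^\nu=K(z+w_1z^2+w_2z^3+\dots)$, where $K=(C/a)^\nu$ and
\[w_1=\frac{c-b}{a+1},\qquad w_2=\frac{(c-b)^2+1+a}{2(a+2)}+\frac{1-a}2\,w_1^2 .\]
The singular solution is $-K^{-1}\operatorname{Im}(1/z)$, so
\[\gamma=\frac{w_2-w_1^2}{K^2}=\frac{2(1-b)(1-c)}{(a+1)(a+2)K^2}.\]
The side $\zeta([0,1])$ has length $2^{-a}C\,\Gamma(a)\Gamma(b)/\Gamma(a+b)$. The law of sines then gives
\[L=\frac{4\cdot2^{-a}C}\pi\prod_{x=a,b,c}\Gamma(x)\cos\frac{\pi x}2.\]
Eliminating $C$, we see that $\gamma$ equals a positive function of $(a,L)$ times $e^{y(b)+y(c)}$, where
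\[y(x)=\log(1-x)+2\nu\log\big(\Gamma(x)\cos(\pi x/2)\big).\]
On $(0,1/3]$ we have $(\log\Gamma)''>9$, so $y''>-9/4+2\nu(9-\pi^2/3)>0$. By strict convexity, the known numbers $b+c$ and $y(b)+y(c)$ determine $\{b,c\}$. \qed

\subsection{Corners and stability}
\begin{coro}
No convex polygon is isospectral to a bounded simply connected domain with smooth boundary.
\end{coro}

\begin{proof}
For $n\leq4$ this is proved in \cite{D2}, so let $n\geq5$. A smooth simply connected domain has $\sigma_k=\frac{2\pi}L\lceil k/2\rceil+O(k^{-\infty})$; see \cite{GP}. By the Euler--Maclaurin and Taylor formulas, its function $T$ has an expansion in integer powers of $\ep$, without logarithms.

By Proposition \ref{trace}, an isospectral polygon would have all $2\nu_j\in\NN$. It has an obtuse angle, which must then be $2\pi/3$. For $2\nu=3$ the integrand in \eqref{phi} has a double pole at $z=3$. So $m$ contains a term $c\,p^3\log p$ with $c\neq0$, and no logarithm occurs at a smaller exponent. The other angles produce no logarithm at exponents up to $3$.

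Therefore a term $\ep^3\log\ep$ can come from only one factor of any product. The proofs of Lemma \ref{robin} and Proposition \ref{trace} then apply to this term, with $t_k$ replaced by $c\,\Gamma(1+k\nu)/\Gamma(1+(k-2)\nu)$. Its coefficient in $T$ is a nonzero multiple of $\mathcal G_{3/2}>0$, a contradiction.
\end{proof}

The last statement is a local spectral counterpart of the estimate in \cite{BF}. The use of analyticity to pass from uniqueness to finitely many data and to stability is not new; see \cite{CDT,C}.

\begin{coro}
For every $p\in\mathcal C_n$ there are $N$, $C$, $\delta>0$ and $\vartheta\in(0,1]$ such that
\[|p-p'|\leq C\max_{k\leq N}|\sigma_k(p)-\sigma_k(p')|^\vartheta\qquad\mbox{whenever }|p-p'|<\delta.\]
For $p$ outside a closed set of measure zero, one can take $\vartheta=1$.
\end{coro}

\begin{proof}
Each eigenvalue of $B_p$ splits into a cluster of eigenvalues of $B_{p'}$. The power sums of each cluster are analytic in $p'$ near $p$. Subtract from them their values at $p$. Finitely many of the resulting germs generate the ideal of all of them.

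Suppose that $p$ is not an isolated common zero of these generators. The curve selection lemma \cite{BM} gives a nonconstant analytic arc of common zeros starting at $p$. Along this arc, the eigenvalues form analytic branches by Rellich's theorem \cite{K}. Each branch is constant near $p$, hence on the whole arc. This contradicts Theorem \ref{main}. So $p$ is isolated, and the \L ojasiewicz inequality \cite{BM} gives the estimate.

Next, the differentials $d\tau_k$ cannot have rank less than $2n-3$ on an open set. Otherwise, near a point of maximal rank, the common level sets of the $\tau_k$ would contain curves. So the rank is full outside a nowhere dense analytic set. Each $d\tau_k$ is a convergent linear combination of the differentials of the cluster sums. At a point of full rank, finitely many cluster sums are therefore local coordinates, which gives $\vartheta=1$.
\end{proof}

\section{Final remarks and extensions}
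Theorem \ref{main} gives finiteness, not uniqueness. We do not know whether two noncongruent convex polygons with four or more sides can be isospectral, and we have no explicit bound for the size of an isospectral set.

Convexity is essential in Lemma \ref{sign}. If $\PP$ is not contained in $W_j$, that argument gives no sign for $\gamma_j$, and the contributions of equal angles might cancel. The nonconvex case is left open.

The stability estimate is local. A global one would have to measure the distance to the whole isospectral set. It would also require a priori bounds on sides and angles like those of \cite{BF}, or else an analysis of polygons with collapsing sides.

\end{document}
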